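\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\inp}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{conds}[thm]{Conditions}
\newtheorem{remark}[thm]{Remark}
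\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Sharp regularity for the Fermi Golden Rule]{The sharp regularity threshold for the Fermi Golden Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much regularity with respect to a conjugate operator is needed for the Fermi Golden Rule criterion for embedded eigenvalues. In singular Mourre theory, we prove the criterion when the first commutator of the Hamiltonian has modulus of continuity $o(t^{1/2})$ and the perturbation has one commutator. Nothing is assumed about the eigenstates. Counterexamples show that both requirements are optimal. We also prove upper semicontinuity of the point spectrum, and apply the results to massless Pauli-Fierz Hamiltonians at arbitrary coupling.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An eigenvalue embedded in the continuous spectrum of a self-adjoint operator $H$ is expected to disappear under a perturbation $\sigma V$ if its formal second order correction has a nonzero imaginary part. This is the Fermi Golden Rule criterion. Agmon, Herbst and Skibsted \cite{AHS} proved it for $N$-body Schr\"odinger operators by Mourre's method \cite{Mo}. Faupin, M\o ller and Skibsted \cite{FMS2} gave an abstract version in \emph{singular Mourre theory} \cite{Sk,GGM1}, where the conjugate operator $A$ need not be self-adjoint and the commutator $\i[H,A]$ need not be controlled by $H$.

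The theorem of \cite{FMS2} requires two commutators of $H$ with $A$ and an a priori hypothesis on eigenstates. Either the unperturbed eigenstates belong to $\D(A^2)$ and $V$ has two commutators, or all perturbed eigenstates obey a uniform bound in $\D(A)$. We remove these hypotheses and lower the regularity of $H$ from two commutators to ``three halves''. We also show that this is the exact threshold. We first describe the framework and then state the results.

\subsection{Assumptions}

Let $H$ and $M\ge0$ be self-adjoint operators on a complex Hilbert space $\cH$, and let $R$ be symmetric with $\D(R)\supseteq\D(H)$. Put $\inp{H}=(1+H^2)^{1/2}$, $\|u\|_H=\|(H-\i)u\|$, $\D=\D(H)\cap\D(M)$ and
\[
\cG=\D(|H|^{1/2})\cap\D(M^{1/2}),\qquad
\|u\|_\cG^2=\|\inp{H}^{1/2}u\|^2+\|M^{1/2}u\|^2 .
\]
We identify $\cG\subseteq\cH\subseteq\cG^*$. Inner products are conjugate linear in the first entry. By interpolation, a symmetric $H$-bounded operator $X$ satisfies
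\begin{equation}\label{eq:interp}
|\inp{u,Xv}|\le\|X\inp{H}^{-1}\|\,\|\inp{H}^{1/2}u\|\,\|\inp{H}^{1/2}v\|.
\end{equation}
Such operators, as well as $M$, are regarded as elements of $\cB(\cG;\cG^*)$.

Let $A$ be the generator of a $C_0$-semigroup of isometries $W_t=\e^{\i tA}$, $t\ge0$, on $\cH$. (If instead $-A$ is such a generator, change the signs of $H$, $V$ and $A$.) The space $\cG$ is called \emph{boundedly stable} if $W_t$ and $W_t^*$ preserve it and are bounded on it uniformly in $0\le t\le1$. Both are then $C_0$-semigroups on $\cG$ \cite[Lemma 2.33]{GGM1}, and by duality on $\cG^*$. For $T\in\cB(\cG;\cG^*)$ we define the modulus of continuity
\[
\omega_T(t)=\sup_{0\le s\le t}\|[T,W_s]\|_{\cB(\cG;\cG^*)} .
\]
We write $T\in \mathrm C^1$ if $\omega_T(t)=O(t)$ as $t\to0$. In that case the strong limit $T'=\lim_{t\to0}t^{-1}[T,W_t]$ exists in $\cB(\cG;\cG^*)$ \cite[Proposition 2.29]{GGM1}. It represents $\i[T,A]$. Differentiating $W_{t-s}TW_s$ in $s$ gives
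\begin{equation}\label{eq:duhamel}
[T,W_t]=\int_0^tW_{t-s}T'W_s\,\d s .
\end{equation}

\begin{conds}\label{cond:main}\mbox{}
\begin{enumerate}[\quad(1)]
\item There is a symmetric $H$-bounded operator $T_0$ such that, for nonreal $z$, the resolvent $(H-z)^{-1}$ preserves $\D(M)$ and $\i[M,(H-z)^{-1}]=(H-z)^{-1}T_0(H-z)^{-1}$ on $\D(M)$.
\item There is an interval $I$ such that for each $\eta\in I$ the Mourre estimate
\begin{equation}\label{eq:mourre}
M+R\ge c_0-C_1(1-f_\eta(H))^2\inp{H}-K_0
\end{equation}
holds on $\D$, with $c_0>0$, $C_1\ge0$, $K_0$ compact, and $f_\eta\in \mathrm C_0^\infty(\R;[0,1])$ equal to $1$ near $\eta$.
\item $\cG$ is boundedly stable.
\item $H\in \mathrm C^1$ and $H'=M+R$.
\end{enumerate}
\end{conds}

By (1), $\D$ is a core for $H$ and is dense in $\cG$, see \cite[Remarks 1.4]{FMS2}. So \eqref{eq:mourre} extends to $\cG$. Conditions \ref{cond:main} involve only the first commutator of $H$ with $A$. Any further regularity is measured by
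\begin{equation}\label{eq:omega}
\omega(t):=t+\omega_{H'}(t).
\end{equation}
The following condition is used only to prove the virial theorem.

\begin{cond}\label{cond:dini}
There is a symmetric $H$-bounded operator $R_0$ with $\int_0^1\omega_{M+R_0}(t)\,\d t/t<\infty$.
\end{cond}

\begin{defn}
The class $\cV_1$ consists of the symmetric $H$-bounded operators $V\in\mathrm C^1$ for which $V'$ is given by an $H$-bounded (necessarily symmetric) operator. We put $\|V\|_1=\|V(H-\i)^{-1}\|+\|V'(H-\i)^{-1}\|$ and $H_\sigma=H+\sigma V$.
\end{defn}

\begin{remarks}\label{rk:cond}
\begin{enumerate}[\quad1)]
\item The basic hypotheses of \cite{FMS2}, Conditions 1.3 there, are Conditions \ref{cond:main} together with $\omega(t)=O(t)$. Our class $\cV_1$ contains the class of the same name in that paper. We quote \cite{FMS2} with the numbering of its 2010 preprint version.
\item Condition \ref{cond:dini} is automatic in regular Mourre theory, where $M=0$. It is also automatic if $\omega(t)=O(t^{a})$ for some $a>0$: take $R_0=R$.
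\end{enumerate}
\end{remarks}

\subsection{Main results}

Let $\lambda\in I$, and let $J\subseteq I$ be a compact interval containing $\lambda$ with $\sigma_\pp(H)\cap J\subseteq\{\lambda\}$. Put $P=E_H(\{\lambda\})$ and $\bar P=1-P$. Our first result is upper semicontinuity of the point spectrum.

\begin{thm}\label{thm:upper}
Assume Conditions \ref{cond:main} and \ref{cond:dini}. Then $P$ has finite rank, and there is $\gamma>0$ such that for every $V\in\cV_1$ with $\|V\|_1\le\gamma$, the eigenvalues of $H+V$ in $J$ have total multiplicity at most $\dim\Ran P$.
\end{thm}

For $V\in\cV_1$ and $\epsilon>0$ we introduce the operator
\[
\Lambda_\epsilon=PV(H-\lambda-\i\epsilon)^{-1}\bar PVP
\]
on $\Ran P$. We state the Fermi Golden Rule condition in a form which does not presuppose a boundary value of the resolvent:
\begin{equation}\label{eq:FGR}
\Im\Lambda_\epsilon\ge cP\quad\text{for some $c>0$ and all small $\epsilon>0$.}
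\end{equation}

\begin{thm}\label{thm:FGR}
Assume Conditions \ref{cond:main} and
\begin{equation}\label{eq:threshold}
\omega(t)=o(t^{1/2})\quad\text{as }t\to0 .
\end{equation}
Let $V\in\cV_1$.
\begin{enumerate}[\quad\normalfont i)]
\item If \eqref{eq:FGR} holds, then $\sigma_\pp(H_\sigma)\cap J=\emptyset$ for all small $\sigma\ne0$.
\item Suppose that $\Lambda=\lim_{\epsilon\to0}\Lambda_\epsilon$ exists. Let $P_e$ run over the eigenprojections of $PVP$ in $\Ran P$. Let $\mathcal E$ be the span of the eigenvectors with real eigenvalue of the operators $P_e\Lambda P_e$ on $\Ran P_e$. Then for all small $\sigma\neq0$ the eigenvalues of $H_\sigma$ in $J$ have total multiplicity at most $\dim\mathcal E$.
\end{enumerate}
\end{thm}

The regularity assumptions on $H$ and on $V$ are both optimal. By a \emph{modulus} we mean a nondecreasing function $\omega_0\colon(0,1]\to(0,\infty)$ such that $\omega_0(t)/t$ is nonincreasing.

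\begin{thm}\label{thm:sharp}
Let $\omega_0$ be a modulus. In each of the following cases there are operators satisfying Conditions \ref{cond:main} with $M=0$, $I=\R$ and $A$ self-adjoint, and a bounded self-adjoint $V$, such that $\lambda=0$ is a simple eigenvalue of $H$, $\Lambda_\epsilon\to\i cP$ with $c>0$, and the stated properties hold.
\begin{enumerate}[\quad\normalfont i)]
\item If $\omega_0(t)$ is not $o(t^{1/2})$: $\omega=O(\omega_0)$, all iterated commutators of $V$ with $A$ are bounded, and $0\in\sigma_\pp(H_{\sigma_n})$ for a sequence $\sigma_n\downarrow0$. For $\omega_0(t)=t^{1/2}$ one can have $0\in\sigma_\pp(H_\sigma)$ for all $\sigma>0$.
\item If $\omega_0(t)$ is not $O(t)$: $\omega(t)=t$, $\omega_V=O(\omega_0)$, and $0\in\sigma_\pp(H_\sigma)$ for all $\sigma$.
\end{enumerate}
\end{thm}

Thus \emph{the Fermi Golden Rule criterion is valid for all $H$ with $\omega=O(\omega_0)$ and all $V\in\cV_1$ if and only if $\omega_0(t)=o(t^{1/2})$}. In particular it fails in the class $\mathcal C^{1,1}(A)$ of \cite{ABG}, the natural class for the limiting absorption principle. The exponent $1/2$ comes from the remainder in the following expansion.

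\begin{thm}\label{thm:expansion}
Assume Conditions \ref{cond:main} and \ref{cond:dini}, and let $L>0$. There are $C,\sigma_0>0$ with the following property. Let $\|V\|_1\le L$ and $0<|\sigma|\le\sigma_0$, and let $\psi$ be an eigenstate of $H_\sigma$ with eigenvalue $\lambda_\sigma\in J$. Then $\varphi:=P\psi\neq0$. If $\psi$ is normalized by $\|\varphi\|=1$, then
\begin{gather}
\|\psi-\varphi\|_\cG\le C\,\omega(|\sigma|),\label{eq:vector}\\
\big|\lambda_\sigma-\lambda-\sigma\inp{\varphi,V\varphi}+\sigma^2\inp{\varphi,\Lambda_{|\sigma|}\varphi}\big|\le C\,|\sigma|\,\omega(|\sigma|)^2 .\label{eq:value}
\end{gather}
\end{thm}

In the setting of \cite{FMS2} these results give the following.

\begin{cor}\label{cor:C2}
Assume Conditions \ref{cond:main} and $\omega(t)=O(t)$. Then every eigenstate of $H$ with eigenvalue in $I$ belongs to $\D(A)\cap\D(M)$. For every $V\in\cV_1$ the limit $\Lambda$ exists, and $\Lambda_\epsilon=\Lambda+O(\epsilon^{1/2})$. The remainder in \eqref{eq:value} is $O(|\sigma|^3)$, and it is $O(|\sigma|^{5/2})$ if $\Lambda_{|\sigma|}$ is replaced by $\Lambda$.
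\end{cor}

Consequently Theorems 1.14, 1.15 and 5.4 of \cite{FMS2} hold for all perturbations in $\cV_1$ with Conditions 1.7 and 1.9--1.11 of that paper deleted. In particular, Theorem \ref{thm:upper} settles the question, raised after Theorem 1.14 there, of upper semicontinuity without information on perturbed eigenstates.

Let us compare with other work. The abstract versions of the criterion in \cite{HS,CGH} need the eigenstates to lie in $\D(A^2)$. By \cite{FMS1,MW}, $k+1$ commutators place the eigenstates in $\D(A^k)$, with locally uniform bounds. (In the singular case \cite{FMS1} uses a different set of hypotheses, with a self-adjoint conjugate operator.) Combined with \cite{FMS2}, this gives the criterion when $H$ and $V$ both have two commutators, which is the best earlier abstract result known to us. Gol\'enia \cite{Go1,Go2} treated perturbations with one commutator in concrete models whose unperturbed operator is smooth. He used the modified conjugate operator of Bach, Fr\"ohlich, Sigal and Soffer \cite{BFSS}. The ideas of deriving the criterion from a virial theorem, and of tying $\epsilon$ to the coupling constant, are present in these works. Bounds on the number of surviving eigenvalues in terms of the level shift operator were obtained by Derezi\'nski and Jak\v si\'c \cite{DJ} at weak coupling. Abstract virial theorems with an unbounded commutator, assuming several commutators, appear in \cite{FM}.

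Our main step is \eqref{eq:vector}. To prove it we compare the virial identities of $H$ and $H_\sigma$, with $A$ replaced by the difference quotient $(W_t-1)/(\i t)$ at $t=|\sigma|$. A limiting absorption principle is used only for the existence of $\Lambda$ in Corollary \ref{cor:C2}. We make no claim that $\Lambda$ exists under \eqref{eq:threshold} alone.

Section \ref{sec:PF} contains the application to Pauli-Fierz models. In Section \ref{sec:virial} we prove the virial theorem and the regularity of eigenstates. Theorem \ref{thm:upper} is proved in Section \ref{sec:upper}. Theorems \ref{thm:FGR} and \ref{thm:expansion} and Corollary \ref{cor:C2} are proved in Section \ref{sec:second}, and Theorem \ref{thm:sharp} in Section \ref{sec:examples}.

\section{Application to massless Pauli-Fierz models}\label{sec:PF}

\subsection{The model}

Let $K\ge0$ be an operator with compact resolvent on a Hilbert space $\cK$. Let $\mathfrak h=\mathrm L^2(\R^+,\d r)\otimes \mathrm L^2(S^{d-1})$ be the one-boson space in polar coordinates, and let $\Gamma(\mathfrak h)$ be the symmetric Fock space, with number operator $N$. For a form factor $v$ from $\cK$ to $\cK\otimes\mathfrak h$ we consider, on $\cK\otimes\Gamma(\mathfrak h)$,
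\[
H^{\rm PF}_v=K+\d\Gamma(r)+\Phi(v),\qquad \Phi(v)=2^{-1/2}(a^*(v)+a(v)).
\]
Fix $0\le\tau<1/2$, and write $v\in\mathcal O_\tau$ if $v(K+1)^{-\tau}$ and $(K+1)^{-\tau}v$ are bounded. Fix a smooth function $b$ on $(0,\infty)$ with $b'<0$ on $(0,1)$, $b=1$ on $[1,\infty)$, $|b'|\le Cb/r$ and $b(0+)=\infty$. Let $S_t$ be the right shift by $t$ on $\mathrm L^2(\R^+)$, and put $|w|_K=\|w(K+1)^{-1/2}\|$. The hypotheses on form factors are:
\begin{itemize}
\item[\bf(I1)] $v$ and $r^{-1/2}v$ belong to $\mathcal O_\tau$.
\item[\bf(I2)] $(1+r^{-1/2})\,b\,r^{-1}v$ and $(1+r^{-1/2})\,b\,\partial_rv$ belong to $\mathcal O_\tau$.
\item[\bf(I3$'$)] $|(S_t-1)\partial_rv|_K=o(t^{1/2})$ as $t\to0$.
\end{itemize}
The first two are those of \cite{GGM2,FMS2}. In the presence of (I2), the third is weaker than Hypothesis (I3) of those papers, which reads $|\partial_r^2v|_K<\infty$.

\subsection{Checking the abstract assumptions}

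We use the following first-commutator results of Georgescu, G\'erard and M\o ller. See \cite[Proposition 4.6, Lemma 6.4 and Theorem 7.12]{GGM2}, and \cite[Section 2.2]{FMS2} for their translation to the present setting. Hypothesis (I3) enters there only through the second commutator.

\begin{prop}\label{prop:GGM}
Let $v_0$ satisfy {\rm(I1)} and {\rm(I2)}, and let $E_0\in\R$. There is a smooth function $m\ge1$ on $[0,\infty)$, constant near $0$ and near $\infty$, with the following property. Let $\alpha=\i m\partial_r+\frac\i2m'$ with domain $\mathrm H^1_0(\R^+)\otimes \mathrm L^2(S^{d-1})$. Then
\[
H=H^{\rm PF}_{v_0},\quad A=\d\Gamma(\alpha),\quad M=\d\Gamma(m),\quad R=-\Phi(\i\alpha v_0)
\]
satisfy Conditions \ref{cond:main} with $I=(-\infty,E_0)$, and $\D(H)=\D(H^{\rm PF}_0)$. Moreover $\Phi(v)\in\cV_1$ for every $v$ satisfying {\rm(I1)} and {\rm(I2)}.
\end{prop}

\begin{lemma}\label{lem:PF}
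In this situation Condition \ref{cond:dini} holds. If $v_0$ satisfies {\rm(I3$'$)}, then \eqref{eq:threshold} holds.
\end{lemma}

\begin{proof}
We have $W_t=\Gamma(w_t)$, where $w_t=\e^{\i t\alpha}$ implements the flow $F_t$ of the vector field $m\partial_r$. Hence $[M,W_t]=W_t\,\d\Gamma(m\circ F_t-m)$, and $\omega_M(t)=O(t)$. This gives Condition \ref{cond:dini} with $R_0=0$.

For a form factor $v$ we have
\[
\sqrt2\,[\Phi(v),W_t]=a^*((1-w_t)v)W_t+W_t\,a(w_t^*(1-w_t)v),
\]
and $|\inp{u,a^*(v)u'}|\le|v|_K\|N^{1/2}u\|\,\|(K+1)^{1/2}u'\|$. Therefore
\[
\|[\Phi(v),W_t]\|_{\cB(\cG;\cG^*)}\le C|(w_t-1)v|_K,\qquad t\le1 .
\]
We apply this to $-\i\alpha v_0=mz+\frac12m'v_0$, where $z=\partial_rv_0$. Since $|\alpha m'v_0|_K<\infty$, the second term contributes $O(t)$. For the first, put $z_t=t^{-1}\int_0^tS_sz\,\d s$, which takes values in $\cK\otimes\D(\alpha)$. By (I3$'$), $|z-z_t|_K=o(t^{1/2})$ and $|\partial_rz_t|_K=t^{-1}|(S_t-1)z|_K=o(t^{-1/2})$. Hence
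\[
|(w_t-1)mz|_K\le C|z-z_t|_K+t|\alpha mz_t|_K=o(t^{1/2}).\qedhere
\]
\end{proof}

\subsection{Results}

Theorems \ref{thm:upper} and \ref{thm:FGR} now give:

\begin{thm}\label{thm:PF}
Let $v_0$ and $v$ satisfy {\rm(I1)} and {\rm(I2)}, and let $J$ be a compact interval with $\sigma_\pp(H^{\rm PF}_{v_0})\cap J=\{\lambda\}$.
\begin{enumerate}[\quad\normalfont i)]
\item For small $|\sigma|$, the total multiplicity of the eigenvalues of $H^{\rm PF}_{v_0+\sigma v}$ in $J$ is at most the multiplicity of $\lambda$.
\item If $v_0$ satisfies {\rm(I3$'$)}, and \eqref{eq:FGR} holds for $H=H^{\rm PF}_{v_0}$ and $V=\Phi(v)$, then $H^{\rm PF}_{v_0+\sigma v}$ has no eigenvalue in $J$ for small $\sigma\ne0$.
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[\quad1)]
\item In \cite[Theorem 2.9]{FMS2} both $v_0$ and $v$ must also satisfy (I3), and a hypothesis (I4) on their commutators with $K$.
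\item Consider a form factor which is smooth for $r>0$, decays rapidly with its derivatives, and equals $r^p$ times a smooth function near $r=0$. Then (I3) requires $p>3/2$ when (I2) is imposed, while (I1), (I2) and (I3$'$) hold for all $p>1$ with a suitable $b$. So the Fermi Golden Rule needs no infrared regularization beyond what the Mourre estimate already requires.
\item Theorem \ref{thm:FGR} i) extends to families $H+\sigma V+\sigma^2V_2$ with $V,V_2\in\cV_1$, see Remark \ref{rk:nonlinear}. The dressed Nelson Hamiltonians of \cite[Section 2.4]{FMS2} form such a family when both coupling functions lie in the class $\mathcal I'_{\rm N}(d)$ of that paper. Indeed, the terms other than field operators are bounded operators on $\cK$, and these commute with $W_t$. This confirms the expectation stated at the end of that section.
\end{enumerate}
\end{remarks}

\section{The virial theorem and regularity of eigenstates}\label{sec:virial}

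In Sections \ref{sec:virial}--\ref{sec:second} we assume Conditions \ref{cond:main} and \ref{cond:dini}. The letter $C$ denotes constants which may change from line to line.

\begin{lemma}\label{lem:arctan}
For $\eta\in\R$ the operator $B_\eta=\arctan(H-\eta)$ is bounded on $\cG$.
\end{lemma}

\begin{proof}
With $r_y=(H-\eta-\i y)^{-1}$ we have $B_\eta=\frac12\int_1^\infty(r_y+r_{-y})\,\d y$ weakly. For $u,v\in\D(M)$, Condition \ref{cond:main} (1) and \eqref{eq:interp} give
\[
|\inp{Mu,r_yv}-\inp{u,r_yMv}|\le C\|\inp{H}^{1/2}r_yu\|\,\|\inp{H}^{1/2}r_yv\| .
\]
By the spectral theorem, $\int_{|y|\ge1}\|\inp{H}^{1/2}r_yu\|^2\d y\le C\|u\|^2$. So the form $[M,B_\eta]$ is bounded, and $B_\eta$ is bounded on $\D(M)$. By interpolation it is bounded on $\D(M^{1/2})$. It also commutes with $\inp{H}^{1/2}$.
\end{proof}

The virial theorem below requires no control of the commutator of $V$ with $M$.

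\begin{prop}\label{prop:virial}
Let $V\in\cV_1$, $\eta\in\R$ and $\psi\in\D(H)$ with $(H+V-\eta)\psi=0$. Then $\psi\in\cG$ and
\begin{equation}\label{eq:virial}
\inp{\psi,(H'+V')\psi}=0 .
\end{equation}
\end{prop}

\begin{proof}
Once $\psi\in\cG$ is known, we have $\inp{\psi,[H+V,W_t]\psi}=0$. Dividing by $t$ and letting $t\to0$ gives \eqref{eq:virial}.

Let $Q=Q_\mu=(\mu-\i A)^{-1}=\int_0^\infty\e^{-\mu t}W_t\,\d t$. For $\mu\ge\mu_0$, with $\mu_0$ large, $\mu Q$ and $\mu Q^*$ are uniformly bounded on $\cH$, $\cG$ and $\cG^*$. By \eqref{eq:duhamel} and the symmetry of $A$,
\begin{equation}\label{eq:Q}
[T,Q]=QT'Q\quad(T\in \mathrm C^1),\qquad Q+Q^*=2\mu Q^*Q .
\end{equation}
We shall prove that for all $u\in\D$ and $\mu\ge\mu_0$,
\begin{equation}\label{eq:apriori}
\|\mu Q_\mu u\|_\cG^2\le C\|u\|_H^2+C\mu\|h\|\,\|u\|,\qquad h:=(H+V-\eta)u .
\end{equation}
This suffices. Indeed, choose $u_n\in\D$ converging to $\psi$ in $\D(H)$. Weak compactness in $\cG$ gives $\mu Q_\mu\psi\in\cG$ and $\|\mu Q_\mu\psi\|_\cG\le C\|\psi\|_H$. Letting $\mu\to\infty$ gives $\psi\in\cG$ in the same way.

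\smallskip\noindent\textbf{Step 1.}
Put $w=Qu$ and $y=\|w\|_\cG$. By \eqref{eq:Q}, $Q^*u=(2\mu Q^*-1)w$, so $\|Q^*u\|_\cG\le Cy$. Pair the identity $Hw=QHu+QH'w$ with $B_0w$, and use Lemma \ref{lem:arctan} and the inequality $\inp{x}\le C(1+x\arctan x)$. This bounds the first term on the left of
\begin{equation}\label{eq:Hbound}
\|\inp{H}^{1/2}w\|^2+\|\inp{H}^{1/2}Q^*u\|^2\le C\big(\mu^{-2}\|u\|_H^2+\mu^{-1}y^2\big).
\end{equation}
The second term is bounded likewise, starting from $HQ^*u=Q^*Hu-Q^*H'Q^*u$.

Let $S=M+R_0$ with $R_0$ from Condition \ref{cond:dini}. By \eqref{eq:interp} and \eqref{eq:Hbound}, after increasing $\mu_0$ we can fix $C_2$ such that
\[
F(\mu):=\mu\inp{w,Sw}+C_2\mu^{-1}\|u\|_H^2\ge\tfrac12\mu y^2 .
\]
Since $u\in\cG$, we have $F(\mu)\to0$ as $\mu\to\infty$.

\smallskip\noindent\textbf{Step 2.}
Using $\partial_\mu w=-Qw$ and $Q^*u=(2\mu Q^*-1)w$, we find
\begin{align*}
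\partial_\mu\big(\mu\inp{w,Sw}\big)&=\inp{w,Sw}-2\mu\Re\inp{w,SQw}\\
&=-\Re\inp{Q^*u,Sw}-2\mu\Re\inp{w,[S,Q]w}.
\end{align*}
The difference of $S$ and $H'+V'$ is symmetric and $H$-bounded, so its contribution to $\inp{Q^*u,Sw}$ is controlled by \eqref{eq:Hbound}. By \eqref{eq:Q},
\[
\Re\inp{Q^*u,(H'+V')w}=\Re\inp{u,[H+V,Q]u}=\Re\inp{h,(Q-Q^*)u}.
\]
Hence, with $k(\mu)=\mu^{-2}+\|[S,Q_\mu]\|_{\cB(\cG;\cG^*)}$,
\begin{equation}\label{eq:diffineq}
|F'(\mu)|\le Ck(\mu)F(\mu)+C\mu^{-2}\|u\|_H^2+|\inp{h,(Q_\mu-Q_\mu^*)u}| .
\end{equation}

\smallskip\noindent\textbf{Step 3.}
By Condition \ref{cond:dini}, for $\mu_0$ large,
\[
\int_{\mu_0}^\infty k(\mu)\,\d\mu\le\mu_0^{-1}+\int_0^\infty\e^{-\mu_0t}\omega_S(t)\frac{\d t}t<\infty .
\]
The semigroup $W_t$ dilates to a unitary group $\e^{\i t\hat A}$ on a larger Hilbert space \cite{SF}. The last term of \eqref{eq:diffineq} then equals $|\inp{h,2\hat A(\mu^2+\hat A^2)^{-1}u}|$. By the spectral theorem, its integral over $\mu>0$ is at most $\pi\|h\|\|u\|$. Gronwall's lemma, applied from $\mu=\infty$, gives $F(\mu)\le C\mu^{-1}\|u\|_H^2+C\|h\|\|u\|$. Since $\mu^2y^2\le2\mu F(\mu)$, this proves \eqref{eq:apriori}.
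\end{proof}

Next we rewrite the Mourre estimate as a coercivity estimate on $\cG$. Related estimates appear in \cite[Section 3.4]{GGM1}.

\begin{lemma}\label{lem:coercive}
For $\eta\in I$ the projection $\Pi=E_H(\{\eta\})$ has finite rank, and
\begin{equation}\label{eq:coercive}
\|u\|_\cG^2\le C\big(|\inp{u,H'u}|+\|(H-\eta)u\|_{\cG^*}^2+\|\Pi u\|^2\big),\qquad u\in\cG .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:mourre} and Proposition \ref{prop:virial}, $\Pi K_0\Pi\ge c_0\Pi$. So $\Pi$ has finite rank.

Put $\Theta(u)=\inp{B_\eta u,(H-\eta)u}\ge0$. By the spectral theorem,
\[
\|\inp{H}^{1/2}(1-f_\eta(H))u\|^2\le C\Theta(u),\qquad\|\inp{H}^{1/2}u\|^2\le C(\|u\|^2+\Theta(u)).
\]
Let $E_\delta$ be the spectral projection of $H$ for the set $\{0<|x-\eta|<\delta\}$. Since $K_0$ is compact, we can fix $\delta$ with $\|K_0E_\delta\|\le c_0/4$. As $\|(1-\Pi-E_\delta)u\|^2\le C\Theta(u)$, we get
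\[
|\inp{u,K_0u}|\le\tfrac12c_0\|u\|^2+C\big(\Theta(u)+\|\Pi u\|^2\big).
\]
Thus \eqref{eq:mourre} yields $\|u\|^2\le C(|\inp{u,H'u}|+\Theta(u)+\|\Pi u\|^2)$. The same bound holds for $\|u\|_\cG^2$, because $\|u\|_\cG^2\le\inp{u,H'u}+C\|\inp{H}^{1/2}u\|^2$. Finally, $\Theta(u)\le C\|u\|_\cG\|(H-\eta)u\|_{\cG^*}$ by Lemma \ref{lem:arctan}, and the factor $\|u\|_\cG$ can be absorbed.
\end{proof}

The next theorem says that eigenstates are as regular as $H'$. For $\omega(t)=O(t)$ it is the analogue of the case $k=1$ of \cite{FMS1,MW}, with a different proof.

\begin{thm}\label{thm:reg}
There is $C$ such that for all $\varphi\in\Ran P$ with $\|\varphi\|=1$ and all $0<t\le1$,
\begin{gather}
\|(W_t-1)\varphi\|_\cG\le C\omega(t),\label{eq:reg1}\\
\|t^{-1}(H-\lambda)(W_t-1)\varphi-H'\varphi\|_{\cG^*}\le C\omega(t).\label{eq:reg2}
\end{gather}
\end{thm}

\begin{proof}
Since $\Ran P$ is a finite-dimensional subspace of $\cG$, we have $\|\varphi\|_\cG\le C$. Put
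\[
u_s=(W_s-1)\varphi,\qquad U(t)=\sup_{s\le t}\|u_s\|_\cG,\qquad \Delta_s=[H',W_s],\qquad d(s)=\inp{\varphi,\Delta_s\varphi}.
\]
As $(W_s^*-1)\varphi=-W_s^*u_s$, we also have $\|(W_s^*-1)\varphi\|_\cG\le CU(t)$ for $s\le t$. We write $\simeq$ for equality up to an error $O(\omega(t)U(t))$.

The identity $\Delta_t=\Delta_{t-s}W_s+W_{t-s}\Delta_s$ gives $d(t)\simeq d(t-s)+d(s)$ for $0\le s\le t$. Averaging over $s$,
\begin{equation}\label{eq:average}
d(t)\simeq\frac2t\int_0^td(s)\,\d s .
\end{equation}
By \eqref{eq:duhamel} and the identity $W_{t-s}H'W_s=H'W_t-\Delta_{t-s}W_s$,
\begin{equation}\label{eq:quotient}
t^{-1}(H-\lambda)u_t=t^{-1}[H,W_t]\varphi=H'W_t\varphi-\frac1t\int_0^t\Delta_{t-s}W_s\varphi\,\d s .
\end{equation}
Pairing with $\varphi$ annihilates the left-hand side. With \eqref{eq:average} this gives $\inp{\varphi,H'W_t\varphi}\simeq\frac12d(t)$. Next, $\inp{\varphi,H'\varphi}=0$ and $W_t^*W_t=1$, so
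\[
\inp{W_t\varphi,H'W_t\varphi}=\inp{W_t\varphi,\Delta_t\varphi}\simeq d(t).
\]
Expanding $u_t=W_t\varphi-\varphi$, we conclude that
\[
\inp{u_t,H'u_t}\simeq\Re d(t)-2\Re\tfrac12d(t)=0 .
\]

We now apply \eqref{eq:coercive} to $u_t$. By \eqref{eq:quotient}, $\|(H-\lambda)u_t\|_{\cG^*}\le Ct$. For $v\in\D(A^*)$ we have $|\inp{v,u_t}|\le t\|A^*v\|$. Approximating an orthonormal basis of $\Ran P$ by such vectors gives $\|Pu_t\|\le\delta\|u_t\|+C_\delta t$ for every $\delta>0$. Taking $\delta$ small, we obtain
\[
\|u_t\|_\cG^2\le C\big(\omega(t)U(t)+t^2\big).
\]
The right-hand side is nondecreasing in $t$, so it also bounds $U(t)^2$. This proves \eqref{eq:reg1}. The bound \eqref{eq:reg2} follows from \eqref{eq:reg1} and \eqref{eq:quotient}.
\end{proof}

\begin{cor}\label{cor:domain}
Suppose $\omega(t)=O(t)$. Then $\Ran P\subseteq\D(A)\cap\D(M)$, and $\Ran(VP)\subseteq\D(A)$ for every $V\in\cV_1$.
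\end{cor}

\begin{proof}
Let $\varphi\in\Ran P$. By \eqref{eq:reg1}, $t^{-1}(W_t-1)\varphi$ is bounded in the Hilbert space $\cG$. Hence $\varphi$ lies in the domain of the generator of $W_t|_\cG$. Thus $\varphi\in\D(A)$, $A\varphi\in\cG$ and, by \eqref{eq:reg2}, $H'\varphi=\i(H-\lambda)A\varphi$ in $\cG^*$.

Let $r=(H-\i)^{-1}$ and $v\in\D(M)$. Since $[M,r]$ is bounded,
\begin{align*}
(\lambda+\i)^{-1}\inp{Mv,\varphi}=\inp{rMv,\varphi}&=\inp{Mrv,\varphi}+O(\|v\|)\\
&=\i\inp{(H-\lambda)rv,A\varphi}-\inp{rv,R\varphi}+O(\|v\|)=O(\|v\|).
\end{align*}
So $\varphi\in\D(M)$. Then $H'\varphi\in\cH$, and since $\D$ is a core for $H$ we get $A\varphi\in\D(H)$.

Finally, $t^{-1}(W_t-1)V\varphi$ converges in $\cG^*$ to $v_1:=\i VA\varphi-V'\varphi$, which belongs to $\cH$. Hence $(W_t-1)V\varphi=\int_0^tW_sv_1\,\d s$, and $V\varphi\in\D(A)$.
\end{proof}

\section{Upper semicontinuity of the point spectrum}\label{sec:upper}

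\begin{lemma}\label{lem:compact}
Let $V_n\in\cV_1$ with $\|V_n\|_1\to0$. Let $(H+V_n)\psi_n=\lambda_n\psi_n$, where $\|\psi_n\|=1$ and $\lambda_n\to\eta\in I$. Then $\|(1-\Pi)\psi_n\|\to0$, where $\Pi=E_H(\{\eta\})$.
\end{lemma}

\begin{proof}
The eigenvalue equation shows that $\|\psi_n\|_H$ is bounded. By Proposition \ref{prop:virial},
\[
\|M^{1/2}\psi_n\|^2=-\inp{\psi_n,(R+V_n')\psi_n},
\]
so $\psi_n$ is bounded in $\cG$. Write $\varphi_n=\Pi\psi_n$ and $\chi_n=\psi_n-\varphi_n$. Then $\chi_n$ is bounded in $\cG$, $\Pi\chi_n=0$ and $\|(H-\eta)\chi_n\|\to0$. Every weak limit point of $\chi_n$ therefore lies in both the range and the kernel of $\Pi$. So $\chi_n\to0$ weakly in $\cG$.

The virial identities for $\psi_n$ and $\varphi_n$ give
\begin{equation}\label{eq:twovirials}
\inp{\chi_n,H'\chi_n}=-2\Re\inp{\chi_n,H'\varphi_n}-\inp{\psi_n,V_n'\psi_n}.
\end{equation}
The vectors $H'\varphi_n$ stay in a bounded subset of a finite-dimensional subspace of $\cG^*$. Hence the right-hand side tends to zero, and $\chi_n\to0$ by \eqref{eq:coercive}.
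\end{proof}

Taking $V_n=0$, we see that the eigenvalues of $H$ have no accumulation point in $I$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For every $\delta>0$ there is $\gamma>0$ such that
\begin{equation}\label{eq:close}
\|V\|_1\le\gamma,\quad (H+V)\psi=\lambda'\psi,\quad\lambda'\in J\qquad\Longrightarrow\qquad\|\bar P\psi\|\le\delta\|\psi\| .
\end{equation}
Otherwise there would be a sequence as in Lemma \ref{lem:compact} with $\eta\in J$ and $\|\bar P\psi_n\|>\delta$. The lemma forces $\Pi\ne0$, hence $\eta=\lambda$, and then contradicts $\|\bar P\psi_n\|>\delta$.

Let $n_0=\dim\Ran P$, which is finite by Lemma \ref{lem:coercive}, and take $\delta^2<1/(n_0+1)$. If $\psi_1,\dots,\psi_k$ are orthonormal eigenstates of $H+V$ with eigenvalues in $J$, then
\[
k(1-\delta^2)\le\sum_j\|P\psi_j\|^2\le\operatorname{Tr}P=n_0 .
\]
Hence $k\le n_0$.
\end{proof}

\section{Second order perturbation theory}\label{sec:second}

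\subsection{Expansion of perturbed eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
Put $t=|\sigma|$, $\omega=\omega(t)$ and $\chi=\bar P\psi$. All constants below are uniform for $\|V\|_1\le L$. By \eqref{eq:close}, for small $\sigma_0$ we have $\varphi\ne0$ and, after normalization, $\|\chi\|\le1$. It follows that $\|\psi\|_H\le C$. Applying $P$ to the eigenvalue equation gives
\begin{equation}\label{eq:first}
(\lambda_\sigma-\lambda)\varphi=\sigma PV\psi ,
\end{equation}
so $|\lambda_\sigma-\lambda|\le Ct$. Therefore $Y:=\sigma V-(\lambda_\sigma-\lambda)$ satisfies $Y'=\sigma V'$ and $\|Y\|_1\le Ct$, and
\begin{equation}\label{eq:chi}
(H-\lambda)\chi=-Y\psi,\qquad\|(H-\lambda)\chi\|\le Ct .
\end{equation}

\smallskip\noindent\textbf{Step 1.}
We prove \eqref{eq:vector}. As in \eqref{eq:twovirials},
\begin{equation}\label{eq:chiHchi}
\inp{\chi,H'\chi}=-2\Re\inp{\chi,H'\varphi}-\sigma\inp{\psi,V'\psi}.
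\end{equation}
We show that the two terms on the right cancel to leading order. Let $u_t=(W_t-1)\varphi$. By \eqref{eq:reg2}, \eqref{eq:chi} and \eqref{eq:reg1},
\begin{align*}
\inp{\chi,H'\varphi}&=t^{-1}\inp{(H-\lambda)\chi,u_t}+O(\omega\|\chi\|_\cG)\\
&=-t^{-1}\inp{\varphi+\chi,Yu_t}+O(\omega\|\chi\|_\cG)
=-t^{-1}\inp{\varphi,Yu_t}+O(\omega\|\chi\|_\cG).
\end{align*}
Since $W_t$ is an isometry, \eqref{eq:duhamel} and \eqref{eq:reg1} give
\begin{align*}
2\Re\inp{\varphi,Yu_t}&=\inp{W_t\varphi,YW_t\varphi}-\inp{\varphi,Y\varphi}-\inp{u_t,Yu_t}\\
&=\sigma\int_0^t\inp{W_s\varphi,V'W_s\varphi}\,\d s-\inp{u_t,Yu_t}\\
&=\sigma t\inp{\varphi,V'\varphi}+O(t^2\omega+t\omega^2).
\end{align*}
Also $\inp{\psi,V'\psi}-\inp{\varphi,V'\varphi}=\inp{\chi,V'\psi}+\inp{V'\varphi,\chi}=O(\|\chi\|)$. Inserting these estimates in \eqref{eq:chiHchi} and using $t\le\omega$, we obtain
\[
|\inp{\chi,H'\chi}|\le C\big(\omega^2+\omega\|\chi\|_\cG\big).
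\]
Now \eqref{eq:coercive}, \eqref{eq:chi} and $P\chi=0$ yield $\|\chi\|_\cG^2\le C(\omega^2+\omega\|\chi\|_\cG)$. This is \eqref{eq:vector}.

\smallskip\noindent\textbf{Step 2.}
We prove \eqref{eq:value}. Let $G=(H-\lambda-\i t)^{-1}\bar P$, a normal operator of norm at most $1/t$. By Step 1 and \eqref{eq:chi}, $\|\chi\|_H\le C\omega$. Writing \eqref{eq:chi} as $(H-\lambda-\i t)\chi=-Y\varphi-\rho$ and applying $G$, we get
\begin{equation}\label{eq:feshbach}
\chi=-\sigma GV\varphi-G\rho,\qquad\rho:=(Y+\i t)\chi,\qquad\|\rho\|\le Ct\omega .
\end{equation}
It follows that
\begin{equation}\label{eq:GV}
t\|G^*V\varphi\|=t\|GV\varphi\|\le C\omega .
\end{equation}
By \eqref{eq:first} and \eqref{eq:feshbach},
\[
\lambda_\sigma-\lambda=\sigma\inp{\varphi,V\varphi}+\sigma\inp{V\varphi,\chi}
=\sigma\inp{\varphi,V\varphi}-\sigma^2\inp{\varphi,\Lambda_t\varphi}-\sigma\inp{G^*V\varphi,\rho}.
\]
The last term is $O(t\omega^2)$ by \eqref{eq:feshbach} and \eqref{eq:GV}.
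\end{proof}

\subsection{The Fermi Golden Rule criterion}

\begin{proof}[Proof of Theorem \ref{thm:FGR}]
Condition \ref{cond:dini} follows from \eqref{eq:threshold}, so the preceding results apply. We keep the notation of the last proof.

i) Suppose $H_\sigma$ has an eigenvalue in $J$, with $\sigma\neq0$ small. Then \eqref{eq:FGR} and \eqref{eq:GV} give
\begin{equation}\label{eq:contradiction}
c\le\inp{\varphi,\Im\Lambda_t\,\varphi}=t\|GV\varphi\|^2\le C\,\omega(t)^2/t .
\end{equation}
By \eqref{eq:threshold} this is impossible for small $t$.

ii) Suppose that along a sequence $0\ne\sigma_n\to0$ the operator $H_{\sigma_n}$ has $k$ orthonormal eigenstates with eigenvalues in $J$. By \eqref{eq:close}, along a subsequence they converge to $k$ orthonormal vectors of $\Ran P$. It suffices to show that each limit $\varphi_\infty$ belongs to $\mathcal E$.

Let $\psi_n=\varphi_n+\chi_n\to\varphi_\infty$ be the corresponding eigenstates, normalized by $\|\varphi_n\|=1$, with eigenvalues $\lambda_n$. Put $e_n=(\lambda_n-\lambda)/\sigma_n$. By \eqref{eq:first}, $PV\psi_n=e_n\varphi_n$. Hence $e_n$ converges to an eigenvalue $e$ of $PVP$, and $\varphi_\infty\in\Ran P_e$. Applying $P_e$ and using \eqref{eq:feshbach} with $t=|\sigma_n|$, we get
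\[
(e_n-e)P_e\varphi_n=P_eV\chi_n=-\sigma_nP_e\Lambda_t\varphi_n-P_eVG\rho .
\]
Since $\|PVG\|^2=t^{-1}\|\Im\Lambda_t\|\le C/t$, the last term is $O(t^{1/2}\omega(t))=o(t)$. Thus
\[
\sigma_n^{-1}(e-e_n)P_e\varphi_n\to P_e\Lambda\varphi_\infty .
\]
The numbers $\sigma_n^{-1}(e-e_n)$ are real and $P_e\varphi_n\to\varphi_\infty$. So $\varphi_\infty$ is an eigenvector of $P_e\Lambda P_e$ with a real eigenvalue.
\end{proof}

\begin{remark}\label{rk:nonlinear}
Part i) remains true for $H+\sigma V(\sigma)$ if $\|V(\sigma)-V\|_1=o(|\sigma|^{1/2})$ and \eqref{eq:FGR} holds for $V$. Indeed, \eqref{eq:GV} is uniform on bounded subsets of $\cV_1$, and $t^{1/2}\|G(V(\sigma)-V)\varphi\|=o(1)$. So \eqref{eq:contradiction} again leads to a contradiction.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:C2}]
The first assertion is Corollary \ref{cor:domain}, applied to each eigenvalue in $I$. It is the hypothesis on eigenstates in \cite[Theorem 3.3]{FMS2}. That theorem states that
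\[
z\mapsto\inp{A}^{-1}(H-z)^{-1}\bar P\inp{A}^{-1},\qquad\inp{A}=(1+A^*A)^{1/2},
\]
is uniformly H\"older continuous of order $1/2$ for $\Re z\in J$ and $0<\Im z\le1$. Since $\Ran(VP)\subseteq\D(A)$, the limit $\Lambda$ exists and $\Lambda_\epsilon=\Lambda+O(\epsilon^{1/2})$. The remainder estimates follow from \eqref{eq:value}.
\end{proof}

\section{Optimality}\label{sec:examples}

In this section we prove Theorem \ref{thm:sharp}. Note that every modulus satisfies
\begin{equation}\label{eq:modulus}
\omega_0(s)\min(1,t/s)\le\omega_0(t),\qquad 0<s,t\le1 .
\end{equation}

\subsection{A Friedrichs model with two channels}

Write $\check u(x)=u(-x)$. Fix a real even function $\zeta\in \mathrm C_0^\infty(\R)$ equal to $1$ on $[-1,1]$. Let $q$ be a real bounded function of compact support such that $g(x)=xq(x)$ is Lipschitz, and put $p=q-\zeta$. On $\cH=\C\oplus \mathrm L^2(\R)\oplus \mathrm L^2(\R)$ define
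\begin{align*}
H(c,u_1,u_2)&=\big(\inp{g,u_1}+\inp{\check g,u_2},\ cg+xu_1,\ c\check g+xu_2\big),\\
V(c,u_1,u_2)&=\big(-\inp{\zeta,u_1+u_2},\ -c\zeta-u_1,\ -c\zeta+u_2\big),\\
W_t(c,u_1,u_2)&=\big(c,\ u_1(\cdot-t),\ u_2(\cdot-t)\big).
\end{align*}
Then
\[
H'(c,u_1,u_2)=\big(\inp{g',u_1}+\inp{(\check g)',u_2},\ cg'+u_1,\ c(\check g)'+u_2\big),
\]
which is the identity plus an operator of finite rank. So Conditions \ref{cond:main} hold with $M=0$ and $I=\R$, and
\begin{equation}\label{eq:exmod}
\omega_{H'}(t)\le C\sup_{s\le t}\|g'(\cdot+s)-g'\| .
\end{equation}
The operator $V$ and all its iterated commutators with $A$ are bounded. The kernel of $H$ is spanned by $\psi_0=(1,-q,\check q)$.

\begin{lemma}\label{lem:example}
\begin{enumerate}[\quad\normalfont a)]
\item If $\sigma\ne0$ and $p(\sigma)=0$, then $0$ is an eigenvalue of $H_\sigma$.
\item If $p^2+\check p^2$ equals a constant $\kappa$ almost everywhere near $0$, then $\Lambda_\epsilon\to\i\pi\kappa\|\psi_0\|^{-2}P$.
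\end{enumerate}
\end{lemma}

\begin{proof}
a) The function $k=g-\sigma\zeta$ is Lipschitz, has compact support and vanishes at $x=\sigma$. So $u=-k/(x-\sigma)$ is bounded with compact support, and
\[
H_\sigma(1,u,-\check u)=\big(\inp{k,u}-\inp{\check k,\check u},\ k+(x-\sigma)u,\ \check k-(x+\sigma)\check u\big)=0 .
\]

b) We have $V\psi_0=(0,p,\check p)$, which is orthogonal to $\psi_0$. For real functions $v_1,v_2$ put
\[
\{v_1,v_2\}=2\int\frac{v_1v_2}{x^2+\epsilon^2}\,\d x,\qquad\text{so that}\qquad\int\frac{v_1v_2+\check v_1\check v_2}{x-\i\epsilon}\,\d x=\i\epsilon\{v_1,v_2\}.
\]
The solution of $(H-\i\epsilon)(c,u_1,u_2)=V\psi_0$ is
\[
u_1=\frac{p-cg}{x-\i\epsilon},\qquad u_2=\frac{\check p-c\check g}{x-\i\epsilon},\qquad c=\frac{\{g,p\}}{1+\{g,g\}} .
\]
Therefore
\[
\inp{V\psi_0,(H-\i\epsilon)^{-1}V\psi_0}=\i\epsilon\{p,p\}-\i\epsilon\frac{\{g,p\}^2}{1+\{g,g\}} .
\]
Since $|g(x)|\le C|x|$, we have $\{g,p\}=O(|\log\epsilon|)$. Finally,
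\[
\epsilon\{p,p\}=\int\frac{\epsilon\,(p^2+\check p^2)}{x^2+\epsilon^2}\,\d x\to\pi\kappa .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} i)]
For $\omega_0(t)=t^{1/2}$, take $q=\zeta1_{(0,\infty)}$. Then $g'$ is piecewise smooth with one jump, so $\omega(t)=O(t^{1/2})$ by \eqref{eq:exmod}. Moreover $p=-\zeta1_{(-\infty,0]}$. So Lemma \ref{lem:example} applies with $\kappa=1$ and with every $\sigma>0$.

For a general modulus which is not $o(t^{1/2})$, choose $0<\sigma_n\le1/2$ with $\sigma_{n+1}\le\sigma_n/4$ and $\sigma_n^{1/2}\le C\omega_0(\sigma_n)$. Let $\theta$ be a smooth real odd function supported in $\{1/2<|x|<2\}$, with $\theta(1)=\pi/4$. Put
\[
\vartheta(x)=\sum_n\theta(x/\sigma_n),\qquad q=1-\sqrt2\cos(\pi/4+\vartheta).
\]
On $[-1,1]$ we have $p=-\sqrt2\cos(\pi/4+\vartheta)$. Hence $p(\sigma_n)=0$, and $p^2+\check p^2=2$ on $[-1,1]$ because $\vartheta$ is odd.

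The terms of $\vartheta$ have disjoint supports. So $g'=\sum_n\beta(x/\sigma_n)$ for a fixed $\beta\in\mathrm C_0^\infty$, again with disjoint supports, and $g$ is Lipschitz. Summing geometric series and using \eqref{eq:modulus}, we get
\[
\omega_{H'}(t)\le C\sum_n\sigma_n^{1/2}\min(1,t/\sigma_n)\le C\sup_n\sigma_n^{1/2}\min(1,t/\sigma_n)\le C\omega_0(t).
\]
Also $t\le\omega_0(t)/\omega_0(1)$. Lemma \ref{lem:example} completes the proof.
\end{proof}

\subsection{Perturbations with less than one commutator}

Here we use the zero mode of Jackiw and Rebbi \cite{JR}.

\begin{proof}[Proof of Theorem \ref{thm:sharp} ii)]
Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. On $\mathrm L^2(\R;\C^2)$ put
\[
H_1=-\i\tau_3\partial_x,\qquad A_1=x\tau_3,\qquad V_1=m(x)\tau_1,\qquad m(x)=\operatorname{sgn}(x)\,\omega_0\big(\min(1,1/|x|)\big).
\]
Then $H_1'=1$, and $H_1$ has no eigenvalues. By \eqref{eq:modulus},
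\[
\|[V_1,\e^{\i tA_1}]\|\le2\sup_x|m(x)\sin(tx)|\le2\omega_0(t).
\]
For $\sigma\ne0$ choose $0\ne\xi\in\C^2$ with $\tau_2\xi=-\operatorname{sgn}(\sigma)\xi$. Then $u(x)=\exp(-|\sigma|\int_0^xm)\,\xi$ solves $(H_1+\sigma V_1)u=0$. Since $\omega_0(t)/t\to\infty$ as $t\to0$, we have $xm(x)\to\infty$ as $|x|\to\infty$. So $u$ decays faster than any power of $|x|$ and is an eigenstate.

The required example is the direct sum of this system and the Friedrichs model with $q=0$. In the latter $H'$ commutes with $W_t$, and Lemma \ref{lem:example} b) applies with $\kappa=2$.
\end{proof}

The system $(H_1,A_1,V_1)$ by itself shows that the assumption $V\in \mathrm C^1$ cannot be replaced by any weaker modulus of continuity in Theorem \ref{thm:upper} either.

\end{document}
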